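\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Wb}{\overline{W}}

\begin{document}

\title{Ordered random walks with heavy-tailed steps:\\ the absence of harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $k\ge4$ independent copies of a centred random walk, killed when their order first breaks down. If the steps have $k-1$ finite moments, the killed walk has a positive harmonic function, and a Doob transform produces walks that stay ordered for ever. Denisov and Wachtel conjectured that no harmonic function exists when the tails decay as a power with index $\alpha\in(2,k-1)$. We prove this for locally integrable functions, which is no restriction if the steps are integer-valued or have a density. More generally, if the steps have a moment of order above two and each tail either satisfies a doubling condition or has all moments, then a non-trivial harmonic function exists if and only if the $(k-1)$-th moment is finite. An analytic argument reduces the problem to monotone functions. A sample-path argument then squeezes the killed walk between a partly decoupled system and paths that begin with big jumps.
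\end{abstract}

\section{Introduction}

Random walks conditioned to keep their order form a discrete counterpart of Dyson's Brownian motion, and are connected with random matrices and with queues in tandem (see, e.g., \cite{KOR}). The conditioning is carried out by a Doob transform, so one needs a positive harmonic function for the $k$-dimensional walk killed on leaving the Weyl chamber. Eichelsbacher and K\"onig \cite{EK} constructed such a function under high moment assumptions, and Denisov and Wachtel \cite{DW10} showed that $k-1$ moments suffice for $k\ge4$. The theory now extends to general cones (see \cite{DW15,DW24} for existence and \cite{DRTW} for uniqueness), given enough moments for the Brownian harmonic function to be integrable.

With fewer than $k-1$ moments the known formula diverges, and one has to ask whether another function can take its place. Denisov and Wachtel \cite[Section 1.3]{DW12} conjectured that none exists if the tails are asymptotic to multiples of $y^{-\alpha}$ with $2<\alpha<k-1$. The purpose of this paper is to prove that conjecture. We show that, in a class of distributions much wider than theirs, finiteness of the $(k-1)$-th moment is necessary as well as sufficient (Theorem~\ref{thr:main}). The class includes the critical index $\alpha=k-1$, different indices for the two tails, and one-sided heavy tails. Harmonic functions are taken to be locally integrable, and no growth condition is imposed.

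We proceed in two stages. We start from the harmonic equation and show that its solutions cannot decrease when the walkers are moved apart by a possible step (Theorem~\ref{thr:mono}). We then turn to sample paths. For an upper bound, we release a walker from the ordering constraint for some time after each of its big jumps. For a lower bound, we let the outer walkers jump at the first step and let the others spread diffusively. The two bounds match up to a constant, whatever monotone superharmonic function is used to weight the paths. Hence a fixed share of the weight that survives for ever would have to come from arbitrarily large first steps, and this is impossible (Theorem~\ref{thr:pot}).

The second stage adapts the scheme used by Foss and Miyazawa \cite{FM} for a two-node fluid network. They majorise the network by decoupled queues, obtain a lower bound of the same order from a big jump followed by the limiting dynamics, and apply the squeeze principle of \cite{BF}. Here Brownian dynamics replace fluid ones, several jumps are needed, and the comparison must hold for an unknown weight. The picture of outer walkers that jump away early is due to \cite{DW12}. That paper finds the asymptotics of the survival probability for $k-2<\alpha<k-1$ and shows that their dependence on the starting point is strictly superharmonic. This excludes one candidate, whereas the conjecture concerns all of them, and we know of no earlier proof for any $k$. For one-dimensional walks the existence problem was solved by Doney \cite{Doney} (see also \cite{BD}). The first stage is a variant of the theorem of Choquet and Deny \cite{CD}; the use of their theory for walks killed outside a semigroup is due to Ignatiouk-Robert \cite{IR}.

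Section~\ref{sec:model} describes the model and its majorant. The analytic part occupies Sections~\ref{sec:tools} and~\ref{sec:mono}, and the sample-path part Section~\ref{sec:path}. The appendices contain estimates for walks with truncated steps and a discussion of local integrability.

\section{Ordered walks with heavy-tailed steps}
\label{sec:model}

Let $k\ge4$, and let $X_i(l)$, $1\le i\le k$, $l\ge1$, be independent copies of a random variable $X$. Throughout, we assume that
\begin{itemize}
\item[(A1)] $\E X=0$, $\E X^2=1$ and $\E|X|^\lambda<\infty$ for some $\lambda\in(2,3]$.
\end{itemize}
Put $\X(l)=(X_1(l),\dots,X_k(l))$, $\X=\X(1)$ and $S(n)=\X(1)+\dots+\X(n)$. Let
\[
W=\{x\in\R^k:x_1<\dots<x_k\},\qquad \tau_x=\min\{n\ge1:x+S(n)\notin W\},
\]
and let $\Wb$ be the closure of $W$. We call the coordinates \emph{walkers} and the differences $x_{i+1}-x_i$ \emph{gaps}. We write $|x|=\sum|x_i|$ and $\e=(1,2,\dots,k)$, and put $\gamma(j)=j(j-1)/2$ for $j\ge1$ and $\gamma(j)=0$ for $j\le0$. The letters $c$ and $C$ stand for positive constants whose values may change.

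Functions on $W$ are nonnegative and Borel, and are extended by zero outside $W$. For $x\in W$, let $Pf(x)=\E f(x+\X)$, so that
\[
P^nf(x)=\E\big(f(x+S(n));\tau_x>n\big).
\]
A locally integrable function $f$ on $W$ is \emph{superharmonic} if $Pf\le f$ almost everywhere (a.e.), and \emph{harmonic} if $Pf=f$ a.e.

We write $x\preceq y$ if $y-x\in\Wb$, that is, if no gap of $x$ exceeds the corresponding gap of $y$. In this case $\tau_x\le\tau_y$. A function $H$ is \emph{increasing} if $x\preceq y$ implies $H(x)\le H(y)$. Such a function depends on the gaps only.

Let $\Delta(x)=\prod_{i<j}(x_j-x_i)$. By Theorem~1 and Proposition~4 of \cite{DW10}, if $\E|X|^{k-1}<\infty$, then
\begin{equation}\label{eq:V}
V(x)=\Delta(x)-\E\Delta(x+S(\tau_x))
\end{equation}
is strictly positive and locally bounded on $W$, and $PV=V$.

To describe the tails, for a direction $\sigma\in\{+,-\}$ put
\[
p_\sigma(b)=\PP(2^{b-1}<\sigma X\le2^b),\quad b=1,2,\dots,\qquad p_\sigma(0)=1.
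\]
We call $\sigma$ \emph{heavy} if there are $c>0$ and $b_0\ge1$ such that $p_\sigma(b+1)\ge c\,p_\sigma(b)>0$ for $b\ge b_0$. We call it \emph{light} if $\max(\sigma X,0)$ has all moments. The two properties exclude each other. In Section~\ref{sec:path} we assume that
\begin{itemize}
\item[(A2)] each of the two directions is either heavy or light.
\end{itemize}

\begin{remark}
If $\PP(\sigma X>y)$ is regularly varying with index $-\alpha<0$, then $p_\sigma(b+1)/p_\sigma(b)\to2^{-\alpha}$, so $\sigma$ is heavy. Thus the distributions of \cite{DW12} satisfy (A1) and (A2), after scaling. The condition also allows the index to oscillate.
\end{remark}

Fix $\delta,D>0$ such that $\PP(\delta\le X\le D)$ and $\PP(-D\le X\le-\delta)$ are positive. For each $j<k$, with positive probability $\X$ belongs to $\Wb$, its first $j$ coordinates lie in $[-D,-\delta]$, and the others lie in $[\delta,D]$. Such an \emph{opening step} reduces no gap and adds at least $2\delta$ to $x_{j+1}-x_j$. The same is true of $-\X$.

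We now introduce the majorant. Put $t_0=0$ and $t_s=4^s$ for $s\ge1$, and call $I_s=\{t_{s-1}+1,\dots,t_s\}$ the $s$-th \emph{block}. A step $X_i(l)$ with $l\in I_s$ is a \emph{jump} if $|X_i(l)|>2^s$. For a jump $J$, let $a(J)$ be the number of its block, and define $b(J)$ by $2^{b(J)-1}<|J|\le2^{b(J)}$. Then $b(J)>a(J)$. We say that $J$ \emph{covers} block $r$ if $a(J)\le r<b(J)$. A walker is \emph{released} in block $r$ if one of its jumps covers that block. Let $k_r$ be the number of walkers not released in block $r$.

Fix $m\ge1$. Let $\omega$ record the walkers, times and values of all jumps up to time $t_m$, and let $N$ be the number of these jumps. For $l\in I_s$, put $\xi_i(l)=X_i(l)$ if this step is not a jump. Otherwise, let $\xi_i(l)$ be an independent sample from the law of $X$ given $|X|\le2^s$. The $\xi_i(l)$ are independent of each other and of $\omega$, and all have this conditional law. Their partial sums form the \emph{truncated walk} $Z(n)=(Z_1(n),\dots,Z_k(n))$.

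\begin{lemma}[Sample-path majorant]\label{lem:maj}
For each $x\in W$ there is a constant $C$ such that, for all $m\ge1$,
\[
\E\big(\exp(2^{-m}|Z(t_m)|);\ \tau_x>t_m\,\big|\,\omega\big)\le C^{N+1}\prod_{r=1}^m2^{-\gamma(k_r)}.
\]
\end{lemma}

\begin{proof}
In each block we keep the ordering constraint only among the walkers that are not released. Split the blocks $1,\dots,m$ into maximal runs on which the set of these walkers is constant. There are at most $2N+1$ runs.

Consider a run $r+1,\dots,r'$, and let $\mathcal A$ be its set of unreleased walkers. They make no jumps in the run, and their earlier jumps have $b(J)\le r+1$. During the run, their position therefore differs from $Z_{\mathcal A}$ by a fixed vector, known at time $t_r$ given $\omega$. The norm of this vector is at most $|x|+2^rd_r$, where
\[
d_r=\sum_{J:\,b(J)\le r+1}2^{b(J)+1-r},\qquad \sum_{r\ge0}d_r\le8N.
\]
Apply Lemma~\ref{lem:up} to the walkers of $\mathcal A$, and apply it with $j=1$ to $Z_i$ for each $i\notin\mathcal A$. Given $\omega$ and a past in which $\tau_x>t_r$, the expectation of $\exp(2^{-r'}|Z(t_{r'})|)$ on the event that $\mathcal A$ stays ordered in the run is at most
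\[
Ce^{2|x|+2d_r}\,2^{-\gamma(|\mathcal A|)(r'-r)}\exp(2^{-r}|Z(t_r)|).
\]
Iterating over the runs gives the claim.
\end{proof}

\section{Analytic approach: Harnack inequalities}
\label{sec:tools}

This section and the next do not use (A2). The distribution of $X$ may be singular, so we compare integrals over cubes instead of values at points. Let
\[
u=3D\e,\qquad U=u+[-D,D]^k\subset W,
\]
and put
\[
I(f)=\int_Uf,\qquad \bar f(z)=\int_{z+U}f,\quad z\in\Wb.
\]

We call the walk with steps $-\X(l)$ the \emph{reversed walk}. Let $B\subset W$ and $B'\subset\R^k$. Suppose that, from every point of $B'\cap W$, the reversed walk stays in $W$ for $n$ steps and ends in $B$ with probability at least $\kappa$. For superharmonic $f$, the substitution $x\mapsto x+S(n)$ then gives
\begin{equation}\label{eq:dual}
\int_Bf\ge\int_BP^nf\ge\kappa\int_{B'}f.
\end{equation}

\begin{lemma}\label{lem:harnack}
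Let $f$ be superharmonic and $z,w\in\Wb$. For every bounded set $K\subset\R^k$ and every $\eta>0$,
\begin{align}
\int_{z+K}f&\le C_K\bar f(z),\label{eq:H1}\\
\bar f(z)&\le C_\eta e^{\eta|w|}\bar f(z+w).\label{eq:H2}
\end{align}
The constants do not depend on $f$, $z$ or $w$.
\end{lemma}

\begin{proof}
Start the reversed walk in $(z+K)\cap W$. A fixed number of opening steps brings it to a point whose gaps are at least $3D$ and whose distance from $z+u$ is bounded in terms of $K$. Join this point to $z+u$ by a segment. A target can run along the segment in a fixed number of steps, moving at most $\delta$ per step in each coordinate. Let each walker step up by an amount in $[\delta,D]$ if it is not above the next position of its target, and down by such an amount otherwise. Each walker then stays within distance $D$ of its target. All gaps on the segment are at least $3D$, so the walk stays in $W$ and ends in $z+U$. The probability of these steps is bounded below in terms of $K$, and \eqref{eq:dual} gives \eqref{eq:H1}.

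For \eqref{eq:H2}, let $w\ne0$, take a large integer $L\ge D$, and put $M=\lceil|w|/L\rceil$. Consider the cubes
\[
B_i=z+u+7L\e+(i/M)w+[-L,L]^k,\qquad 0\le i\le M.
\]
By Donsker's theorem, there is $\kappa\in(0,1)$, independent of large $L$, with the following property. From any point of $B_i$, with probability at least $\kappa$, the reversed walk ends in $B_{i+1}$ after $L^2$ steps, and each coordinate stays within $3L$ of the centre of $B_i$. Such a path stays in $W$. Hence \eqref{eq:dual} and two applications of \eqref{eq:H1} give
\[
\bar f(z)\le C_L\bar f(z+7L\e)\le C_L\int_{B_0}f\le C_L\kappa^{-M}\int_{B_M}f\le C_L'\kappa^{-M}\bar f(z+w).
\]
It remains to choose $L$ with $\kappa^{-1/L}\le e^\eta$.
\end{proof}

For $w\in\Wb$, let $T_wf(x)=f(x+w)$, $x\in W$. Since $W+w\subset W$, the operator $T_w$ preserves superharmonicity. The next lemma shows that a shift of a harmonic function keeps a substantial part of its mass under the iterates of $P$. Put $y=5D\e$, so that $x\preceq y$ for all $x\in U$.

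\begin{lemma}\label{lem:shift}
Let $f$ be harmonic. For all $n\ge0$, $w\in\Wb$ and $\eta>0$,
\begin{equation}\label{eq:shift}
I(f)\le CP^n\bar f(y)\qquad\text{and}\qquad I(f)\le C_\eta e^{\eta|w|}I(P^nT_wf),
\end{equation}
with constants independent of $f$, $n$ and $w$.
\end{lemma}

\begin{proof}
Since $\tau_x\le\tau_y$ for $x\in U$, inequality \eqref{eq:H1} with $K=U-y$ yields
\[
I(f)=I(P^nf)\le\E\Big(\int_{S(n)+U}f;\ \tau_y>n\Big)\le C\,\E\big(\bar f(y+S(n));\tau_y>n\big).
\]
This is the first claim. By \eqref{eq:H2}, we may replace $y+S(n)$ by $y+S(n)+w$ at the cost of a factor $C_\eta e^{\eta|w|}$. As $\tau_y\le\tau_{y+x}$ for $x\in U$,
\[
\E\big(\bar f(y+S(n)+w);\tau_y>n\big)\le\int_{y+U}P^nT_wf\le C\,I(P^nT_wf).
\]
The last step is \eqref{eq:H1} for the superharmonic function $P^nT_wf$.
\end{proof}

\section{Analytic approach: Monotonicity}
\label{sec:mono}

We use Hausdorff's moment theorem \cite[Section VII.3]{Feller}: if a sequence $(a_j)$ satisfies $\sum_i\binom ni(-1)^ia_{j+i}\ge0$ for all $j,n\ge0$, then $a_j=\int t^j\rho(dt)$ for a finite measure $\rho$ on $[0,1]$.

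\begin{theorem}\label{thr:mono}
Let $h$ be harmonic, and let $v\in\Wb$ have all its coordinates in the support of $X$. Then $h(x+v)\ge h(x)$ for almost every $x\in W$.
\end{theorem}

\begin{proof}
For $\varepsilon>0$, let $B=\Wb\cap(v+[-\varepsilon,\varepsilon]^k)$ and $\pi=\PP(\X\in B)$. Sorting the coordinates maps $v+[-\varepsilon,\varepsilon]^k$ into $B$, so $\pi>0$. Put
\[
Tf(x)=\E\big(f(x+\X);\X\in B\big).
\]
If $f$ is superharmonic, then so is $Tf$, and $Tf\le Pf\le f$. For harmonic $f$, let $Qf=\lim_nP^nTf$, where the limit is decreasing. The operator $Q$ is additive and positively homogeneous, and both $Qf$ and $f-Qf$ are nonnegative harmonic functions.

A superharmonic function $g$ is the sum of the harmonic function $g_\infty=\lim P^ng$ and a superharmonic function $g'$ with $P^ng'\to0$. Since $Tg'\le g'$, we have $\lim P^nTg=Qg_\infty$. By induction, $Q^jf=\lim_nP^nT^jf$ for harmonic $f$. Now $\pi^{-j}T^j$ is an average of shifts $T_w$ with $w\in\Wb$ and $|w|\le Cj$. Averaging \eqref{eq:shift} over $w$ and letting $n\to\infty$, we get, for every $\eta>0$ and every harmonic $f$,
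\begin{equation}\label{eq:Q}
I(Q^jf)\ge c_\eta\pi^je^{-\eta j}I(f),\qquad j\ge0.
\end{equation}

Let $q$ be a nonnegative combination of polynomials of the form $t^i(1-t)^n$. Then $q(Q)h$ is harmonic, and in particular nonnegative. By Hausdorff's theorem, each bounded Borel set $K\subset W$ has a measure $\rho_K$ on $[0,1]$ such that
\[
\int_Kq(Q)h=\int q\,d\rho_K.
\]
Apply \eqref{eq:H1} and \eqref{eq:Q} to $f=q(Q)h$ to obtain
\[
\int q\,d\rho_K\le C_K\int q\,d\rho_U,\qquad \int\big(t^j-c_\eta\pi^je^{-\eta j}\big)q(t)\,\rho_U(dt)\ge0.
\]
By Bernstein approximation, both inequalities hold for all continuous $q\ge0$. The second shows that $t^j\ge c_\eta\pi^je^{-\eta j}$ on the support of $\rho_U$. Letting $j\to\infty$ and then $\eta\to0$, we find that this support lies in $[\pi,1]$. By the first inequality, so does the support of $\rho_K$. Thus $\int_KQh\ge\pi\int_Kh$ for every $K$, and $Th\ge Qh\ge\pi h$ a.e. Finally, $\pi^{-1}Th\to T_vh$ in $L^1_{\rm loc}(W)$ as $\varepsilon\to0$.
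\end{proof}

\begin{corollary}\label{cor:red}
For every harmonic $h$ there is a finite increasing function $H$ such that $PH\le H$ at every point of $W$ and
\[
I(h)\le CP^nH(y)\qquad\text{for all }n\ge0.
\]
\end{corollary}

\begin{proof}
The function $\bar h$ is continuous, and $P\bar h\le\bar h$ everywhere on $W$. Take $a<0<b$ in the support of $X$. Let $\Gamma$ be the semigroup generated by $0$ and the vectors $(a,\dots,a,b,\dots,b)$, including the two constant ones. By Theorem~\ref{thr:mono}, $\bar h(z+v)\ge\bar h(z)$ for $z\in\Wb$ and $v\in\Gamma$.

Every $w\in\Wb$ lies within a fixed distance of some $v\in\Gamma$. Indeed, the non-constant generators match each gap of $w$ to within $b-a$, and the constant ones then match $w_1$ to within $b-a$. So \eqref{eq:H1} gives $\bar h(z+w)\ge c\bar h(z+v)\ge c\bar h(z)$.

Put $H(z)=\inf_{w\in\Wb}\bar h(z+w)$. This function is increasing and upper semicontinuous, and $c\bar h\le H\le\bar h$. Each $T_w\bar h$ satisfies $PT_w\bar h\le T_w\bar h$ everywhere, so their infimum $H$ satisfies $PH\le H$. The last claim follows from \eqref{eq:shift}.
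\end{proof}

\section{Sample-path approach}
\label{sec:path}

In this section we assume (A2) and that at least one direction is heavy. Let $H$ be a finite increasing function with $PH\le H$ everywhere. Then $H(z+S(n))1(\tau_z>n)$ is a nonnegative supermartingale for every $z\in W$. For a heavy direction $\sigma$,
\begin{equation}\label{eq:doub}
p_\sigma(b)\le C^dp_\sigma(b+d)\qquad\text{if }b,d\ge0\text{ and }\max(b,d)\ge b_0.
\end{equation}

Let $\sigma=(\sigma_1,\dots,\sigma_{k-2})$ be a sequence of heavy directions. Remove $k-2$ walkers in turn, taking the $i$-th from the top if $\sigma_i=+$ and from the bottom otherwise. We use this procedure to number the gaps. \emph{Gap $i$} separates the $i$-th removed walker from the nearest remaining one, and gap $k-1$ separates the last two walkers. For integers $\beta_1\ge\dots\ge\beta_{k-1}\ge0$, let $G_\sigma(\beta)$ be the value of $H$ at a point where gap $i$ equals $2^{\beta_i}$ for every $i$.

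The symbol $\beta'$ always denotes a sequence of integers $\beta_1\ge\dots\ge\beta_{k-3}\ge0$, and $p_\sigma(\beta')=\prod_{i\le k-3}p_{\sigma_i}(\beta_i)$. Adding a number to a sequence, or taking the maximum $\vee$ with a number, is done coordinatewise. Fix $x\in W$ with all gaps at least $1$, and put
\[
\Theta(K)=\E\big(H(x+\X);|\X|\ge2^K\big).
\]
Since $PH(x)<\infty$, we have $\Theta(K)\to0$ as $K\to\infty$.

\medskip\noindent{\bf Lower bounds.}
We use three kinds of paths: diffusive spreading, one delayed jump from a group of three walkers, and simultaneous jumps at the first step.

\begin{lemma}\label{lem:lower}
There are constants $c$, $C_0$, $d$ and $s_0$ with the following properties.

{\rm(a)} For all $\beta$ and all integers $s\ge0$,
\[
G_\sigma(\beta)\ge c\,G_\sigma(\beta\vee s)\prod_{i=1}^{k-1}2^{-(k-i)(s-\beta_i)^+}.
\]

{\rm(b)} For all $\beta'$ and $s\ge s_0$,
\[
G_\sigma(\beta'+d,0,0)\ge c\,s2^{-s}\sum_{b=s}^{\beta_{k-3}}p_{\sigma_{k-2}}(b)\,G_\sigma(\beta',b,s).
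\]

{\rm(c)} For all integers $K,\mu\ge0$,
\[
\sum_{\beta':\,\beta_1\ge K}p_\sigma(\beta')\,G_\sigma(\beta'+\mu,0,0)\le C_0^{\mu+1}\Theta(K).
\]
\end{lemma}

\begin{proof}
First observe that, for every $L>0$,
\begin{equation}\label{eq:open}
H(z)\ge c_LH(z+LR\e)\qquad\text{if all gaps of $z$ are at least $R>0$.}
\end{equation}
Indeed, with probability bounded below, the walkers stay ordered and every gap grows by at least $LR$. For large $R$, this follows from Donsker's theorem over $\lceil R^2\rceil$ steps. For bounded $R$, a fixed number of opening steps suffices. Below, $A$ and $r_0$ are the constants of Lemma~\ref{lem:low}.

(a) We raise the smallest gaps to the next level, at most $k-1$ times. So it suffices to treat the case $\beta_i=\dots=\beta_{k-1}=r\le s\le\beta_{i-1}$, with $\beta_0=\infty$. The $j=k-i+1$ inner walkers then have equal gaps $2^r$, and the product in (a) equals $2^{-\gamma(j)(s-r)}$.

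Fix $s_1$ such that $2^{s_1}\ge16A$. By \eqref{eq:open}, we may assume that $r\ge r_0$ and $s':=s-s_1\ge r$. Run the walk for $t_{s'}-t_r$ steps. By Lemma~\ref{lem:low}, with probability at least $c2^{-\gamma(j)(s-r)}$ the inner walkers stay ordered, move by at most $2^s/8$, and end with gaps at least $2^{s'}/A$. Independently, by Kolmogorov's inequality, each other walker moves by at most $2^s/8$ with probability at least $1/2$. On these events the walk stays in $W$, and each outer gap loses at most $2^s/4$. Now use \eqref{eq:open} to add $2^s$ to all gaps.

(b) Let $s_0=2r_0$, and assume that $\beta_{k-3}\ge s$, as otherwise the sum is empty. By \eqref{eq:open}, we may start with outer gaps $2^{\beta_i+d}$ and with the two inner gaps equal to $2^{r_0}$. Start the clock at time $t_{r_0}$. For $r_0\le a\le s$, $l\in I_{a+1}$ and $s\le b\le\beta_{k-3}$, consider the following event.
\begin{itemize}
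\item Before time $l$, the three inner walkers make no jump, stay ordered and move by at most $A2^a$. At time $l-1$ their gaps are at least $2^a/A$.
\item At time $l$, the $(k-2)$-th removed walker steps in direction $\sigma_{k-2}$ by an amount in $(2^{b+d'-1},2^{b+d'}]$. The other two inner walkers step by at most $2$.
\item Up to time $l$, each outer walker moves by at most $2^{s+2}$.
\end{itemize}
Here $d'$ is a large constant, and $d$ is a constant much larger than $d'$. By Lemma~\ref{lem:low}, Kolmogorov's inequality and \eqref{eq:doub}, the event has probability at least $c2^{-3a}p_{\sigma_{k-2}}(b)$.

On this event the walk stays in $W$. At time $l$, gap $i$ is at least $2^{\beta_i}$ for $i\le k-3$, gap $k-2$ is at least $2^b$, and gap $k-1$ is at least $2^a/A-4\ge2^a/(2A)$. By \eqref{eq:open} and part (a), the value of $H$ at that time is at least
\[
c\,G_\sigma(\beta',b,a)\ge c\,2^{a-s}G_\sigma(\beta',b,s).
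\]
The events are disjoint, since $l$ is the time of the first jump of an inner walker and $b$ is determined by its size. Stop the supermartingale at this jump, and sum over the events. Block $I_{a+1}$ has $3\cdot4^a$ elements, and
\[
\sum_{a=r_0}^s4^a2^{-3a}2^{a-s}\ge s2^{-s}/2.
\]
This proves (b).

(c) Put $d_i=(k-i)\max(b_0,3)$. For each $\beta'$, consider the following first step from $x$. For $i\le k-3$, the $i$-th removed walker steps in direction $\sigma_i$ by an amount in $(2^{\beta_i+\mu+d_i-1},2^{\beta_i+\mu+d_i}]$. The steps of the three inner walkers lie in $[-2,2]$ and are in nondecreasing order.

These events are disjoint for different $\beta'$, and by \eqref{eq:doub} their probabilities are at least $c^{\mu+1}p_\sigma(\beta')$. After such a step, gap $i$ is at least $2^{\beta_i+\mu}$ for $i\le k-3$, and the inner gaps are at least $1$. Moreover, $|\X|\ge2^{\beta_1}$. Summing over $\beta'$ gives (c).
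\end{proof}

\medskip\noindent{\bf Upper bound.}
We next bound the weight carried by the majorant in terms of the same quantities. For $m,\mu\ge1$, put
\begin{align*}
\Sigma_1&=2^{-3m}\sum_\sigma\sum_{\beta'}p_\sigma(\beta')\,G_\sigma\big((\beta'\vee m)+\mu,\,m+\mu,\,m+\mu\big)\prod_{i=1}^{k-3}2^{-(k-i)(m-\beta_i)^+},\\
\Sigma_2&=m2^{-m}\sum_\sigma\sum_{\beta'}\sum_{b=m+1}^{\beta_{k-3}}p_\sigma(\beta')\,p_{\sigma_{k-2}}(b)\,G_\sigma(\beta'+\mu,\,b+\mu,\,m+\mu).
\end{align*}

\begin{lemma}\label{lem:upper}
For every $\nu\ge1$ there is a constant $C_\nu$ such that, for all $m\ge1$,
\[
P^{t_m}H(x)\le C_\nu\sum_{\mu\ge1}2^{-\nu\mu}(\Sigma_1+\Sigma_2).
\]
\end{lemma}

\begin{proof}
Call a jump heavy or light according to its direction. List the heavy jumps up to time $t_m$ as $J_1,J_2,\dots$, so that $b_i=b(J_i)$ is nonincreasing. Let $a_i=a(J_i)$, and let $\sigma_i$ be the direction of $J_i$. If there are fewer than $k-1$ heavy jumps, complete the list with fictitious entries having $a_i=1$, $b_i=0$ and a fixed heavy direction. These cover no block. Write $\sigma=(\sigma_1,\dots,\sigma_{k-2})$ and $\mathbf b=(b_1,\dots,b_{k-1})$.

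\smallskip\noindent\emph{Step 1: the end point.} Put
\[
\Lambda=1+|x|+2N+2^{-m}|Z(t_m)|+\sum_{J\text{ light}}2^{b(J)-m}.
\]
A walker with no upward heavy jump of size above $2^b$ is at most $\Lambda2^{b\vee m}$ at time $t_m$. The symmetric statement holds for downward jumps.

Suppose that $q$ of $\sigma_1,\dots,\sigma_{i-1}$ are upward and $q'$ are downward. Then at most $q$ walkers end above $\Lambda2^{b_i\vee m}$, and at most $q'$ end below $-\Lambda2^{b_i\vee m}$. On the event $\tau_x>t_m$, the walkers left after the first $i-1$ removals therefore lie between these two levels. So gap $i$ is at most $2\Lambda2^{b_i\vee m}$. There is an integer $\mu\ge1$ with $2\Lambda\le2^\mu<4\Lambda$, whence
\[
H(x+S(t_m))\le(4\Lambda)^\nu\sum_{\mu\ge1}2^{-\nu\mu}G_\sigma\big((\mathbf b\vee m)+\mu\big).
\]
Also,
\[
\Lambda^\nu\le C^{N+1}\exp(2^{-m}|Z(t_m)|)\prod_{J\text{ light}}2^{\nu(b(J)-a(J))}.
\]

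Let $f_r$ be the number of heavy jumps covering block $r$. Each light jump covering that block lowers $\gamma(k_r)$ by at most $k$. Hence Lemma~\ref{lem:maj} gives
\begin{equation}\label{eq:cond}
P^{t_m}H(x)\le\sum_{\mu\ge1}2^{-\nu\mu}\,\E\Big(C^{N+1}\,\Pi\;G_\sigma\big((\mathbf b\vee m)+\mu\big)\prod_{J\text{ light}}2^{(k+\nu)(b(J)-a(J))}\Big),
\end{equation}
where $\Pi=\prod_{r=1}^m2^{-\gamma(k-f_r)}$.

\smallskip\noindent\emph{Step 2: the product $\Pi$.} Since $2<\lambda\le3$,
\begin{equation}\label{eq:line}
\gamma(j)\ge3+\lambda(j-3)\qquad\text{for all integers }j.
\end{equation}

Suppose first that $b_{k-2}\le m$. We call $J_1,\dots,J_{k-3}$ \emph{principal}, and claim that, for $1\le r\le m$,
\begin{equation}\label{eq:expo}
\gamma(k-f_r)\ge3+\sum_{i\le k-3}\big((k-i)1(b_i\le r)+\lambda1(a_i>r)\big)-\lambda\sum_{i>k-3}1(a_i\le r<b_i).
\end{equation}
Let $j=\#\{i:b_i>r\}$ and $j'=\#\{i\le k-3:a_i>r\}$. If $j\le k-3$, then $f_r=j-j'$, and
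\[
\gamma(k-j+j')\ge\gamma(k-j)+3j'=3+\sum_{i=j+1}^{k-3}(k-i)+3j'.
\]
If $j>k-3$, then $k-f_r$ equals $3+j'$ minus the last sum in \eqref{eq:expo}, and \eqref{eq:line} applies. This proves \eqref{eq:expo}. Summing it over $r$, we get
\begin{equation}\label{eq:Pi1}
\Pi\le2^{-3m}\prod_{i\le k-3}2^{-\lambda(a_i-1)-(k-i)(m-b_i)^+}\prod_{i>k-3}2^{\lambda(b_i-a_i)}.
\end{equation}
Here and below, products over non-principal indices include real jumps only.

Suppose next that $b_{k-2}>m$. We now call $J_1,\dots,J_{k-2}$ principal. For $r\le m$, let $j'$ of them have $a_i>r$, and let $f'$ other heavy jumps cover block $r$. Then $k-f_r=2+j'-f'$, and
\[
\gamma(k-f_r)\ge1+2\cdot1(j'\ge1)+\lambda(j'-1)^+-\lambda f'.
\]
This is \eqref{eq:line} if $j'\ge1$, and is obvious if $j'=0$. Let $i_*\le k-2$ be an index for which $a_i$ is largest. Summing over $r$ gives
\[
\Pi\le2^{-m-2(a_{i_*}-1)}\prod_{i\le k-2,\,i\ne i_*}2^{-\lambda(a_i-1)}\prod_{i>k-2}2^{\lambda(\min(b_i,m+1)-a_i)}.
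\]
By Lemma~\ref{lem:lower}(a), the last argument of $G_\sigma$ in \eqref{eq:cond} may be reduced to $m+\mu$ at the cost of a factor $C2^{(b_{k-1}-m)^+}$. Since $\lambda\ge1$, we have
\begin{equation}\label{eq:Pi2}
2^{(b_{k-1}-m)^+}\Pi\le2\cdot2^{-m-2(a_{i_*}-1)}\prod_{i\le k-2,\,i\ne i_*}2^{-\lambda(a_i-1)}\prod_{i>k-2}2^{\lambda(b_i-a_i)}.
\end{equation}

\smallskip\noindent\emph{Step 3: summation.} Insert \eqref{eq:Pi1} and \eqref{eq:Pi2} in \eqref{eq:cond}. Sum over the walkers, times, directions and levels $b_i$ of the principal jumps, dropping all restrictions on the other steps.

Each of those other steps contributes a factor $1$ if it is not a jump, $C2^{\lambda(b-a)}$ if it is a heavy jump, and $C2^{(k+\nu)(b-a)}$ if it is a light jump. By (A1) and the definition of a light direction, the mean of this factor in block $a$ is at most $1+C2^{-\lambda a}$. The steps are independent, so together they contribute at most
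\[
\prod_{a\ge1}(1+C2^{-\lambda a})^{k4^a}<\infty.
\]

A real principal jump in block $a_i$ can be placed in at most $k4^{a_i}$ ways, each of probability at most $p_{\sigma_i}(b_i)$. A fictitious one has weight $p_{\sigma_i}(0)=1$. The sum $\sum_a4^a2^{-\lambda a}$ is finite, so the case $b_{k-2}\le m$ contributes at most $C\Sigma_1$. In the other case, the index $i_*$ gives $\sum_{a\le m}4^a2^{-2a}=m$, and the contribution is at most $C\Sigma_2$.
\end{proof}

\medskip\noindent{\bf The squeeze.}
Comparing the two lemmas shows that no weight can survive.

\begin{theorem}\label{thr:pot}
Assume (A1), (A2) and $\E|X|^{k-1}=\infty$. If $H$ is finite and increasing, and $PH\le H$ everywhere, then $P^nH\to0$ at every point of $W$.
\end{theorem}

\begin{proof}
At least one direction has an infinite moment of order $k-1$, and by (A2) it is heavy. The function $P^nH$ is increasing, and is nonincreasing in $n$. So it suffices to show that $P^{t_m}H(x)\to0$ for $x$ with all gaps at least $1$.

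Put $\chi(s)=2^{-\gamma(k)s}H(2^s\e)$, and choose $\sigma$ so that $\sigma_1$ has an infinite $(k-1)$-th moment. By Lemma~\ref{lem:lower}(a), for $b\le s$,
\[
G_\sigma(b,0,\dots,0)\ge c2^{(k-1)b}\chi(s).
\]
Part (c) of that lemma, with $K=\mu=0$, then gives
\[
\chi(s)\sum_{b=0}^sp_{\sigma_1}(b)2^{(k-1)b}\le CH(x).
\]
The sum diverges as $s\to\infty$, so $\chi(s)\to0$.

Fix $K$, and let $m\ge\max(K,s_0,b_0)$. We estimate $\Sigma_1$ and $\Sigma_2$ in three parts.

First, apply Lemma~\ref{lem:lower}(a) with $\beta=(\beta'+\mu,0,0)$ and $s=m+\mu$. It bounds each term of $\Sigma_1$ by $C2^{3\mu}p_\sigma(\beta')G_\sigma(\beta'+\mu,0,0)$. By part (c), the terms with $\beta_1\ge K$ add up to at most $C(8C_0)^\mu\Theta(K)$.

Second, the number of terms of $\Sigma_1$ with $\beta_1<K$ is bounded in terms of $K$. Each is at most $C_K2^{\gamma(k)\mu}\chi(m+\mu)$.

Third, in $\Sigma_2$ we replace $p_{\sigma_{k-2}}(b)$ by $C^\mu p_{\sigma_{k-2}}(b+\mu)$, using \eqref{eq:doub}. Part (b) with $s=m+\mu$, followed by part (c), gives
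\[
\Sigma_2\le C^{\mu}\sum_\sigma\sum_{\beta':\,\beta_1>m}p_\sigma(\beta')\,G_\sigma(\beta'+\mu+d,0,0)\le C^\mu C_0^{\mu+d+1}\,2^{k}\,\Theta(K).
\]

Altogether, there is a constant $C_1$, independent of $K$, $m$ and $\mu$, such that
\[
\Sigma_1+\Sigma_2\le C_1^\mu\Big(\Theta(K)+C_K\sup_{s\ge m}\chi(s)\Big).
\]
Apply Lemma~\ref{lem:upper} with $2^\nu\ge2C_1$ to get $\limsup_mP^{t_m}H(x)\le C_\nu\Theta(K)$. Now let $K\to\infty$.
\end{proof}

Combining this with the analytic part, we reach the main result.

\begin{theorem}\label{thr:main}
Let $k\ge4$, and assume (A1) and (A2). The killed walk has a locally integrable nonnegative harmonic function that is not almost everywhere zero if and only if $\E|X|^{k-1}<\infty$.
\end{theorem}

\begin{proof}
If the moment is finite, take the function \eqref{eq:V}. Suppose it is infinite, and let $h$ be harmonic. Corollary~\ref{cor:red} and Theorem~\ref{thr:pot} give $I(h)=0$. By \eqref{eq:H1}, $h$ has zero integral over every bounded set.
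\end{proof}

For the two usual types of step distribution, local integrability need not be assumed (see Appendix~\ref{app:reg}).

\begin{corollary}\label{cor:main}
Let $k\ge4$, and assume (A1), (A2) and $\E|X|^{k-1}=\infty$.

{\rm(a)} If $X$ is integer-valued, the only finite nonnegative solution of $Ph=h$ on $W\cap\Z^k$ is zero. Consequently, every finite nonnegative $f$ with $Pf\le f$ on this set is a potential, $f=\sum_{n\ge0}P^n(f-Pf)$.

{\rm(b)} If the law of $X$ has an absolutely continuous component, every finite nonnegative Borel solution of $Ph=h$ on $W$ vanishes almost everywhere.
\end{corollary}

\begin{remark}
Taking $\PP(X>y)\sim py^{-\alpha}$ and $\PP(X<-y)\sim qy^{-\alpha}$ with $2<\alpha<k-1$ gives the conjecture of \cite{DW12}. The critical index $\alpha=k-1$ is covered as well. Condition (A2) enters in Section~\ref{sec:path} only. We do not know whether it can be removed, and we make no claim for steps that violate (A1).
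\end{remark}

\appendix
\section*{Appendix}

\section{Analysis of the truncated model}

Consider $j$ coordinates of the truncated walk, $1\le j\le k$, and write $\gamma=\gamma(j)$. Let $\Delta$ be the Vandermonde determinant in $j$ variables, with $\Delta=1$ for $j=1$. Fix $r\ge0$ and $y\in\R^j$ with $y_1<\dots<y_j$, and put $Y(l)=y+Z(l)-Z(t_r)$ for $l\ge t_r$. Let $E_s$ be the event that $Y$ stays ordered up to time $t_s$.

The steps in block $s$ are bounded by $2^s$. Their mean is $O(2^{-(\lambda-1)s})$, and their variance tends to $1$. Hence Donsker's theorem holds within block $s$ as $s\to\infty$. Put
\[
M_s=2^{-s}\max_{l\in I_s}|Z(l)-Z(t_{s-1})|,\qquad \Xi_s=2^{-s}\max_{l\in I_s}\max_i|\xi_i(l)|.
\]
Doob's inequality for the exponentials of the centred sums gives $\sup_s\E e^{\theta M_s}<\infty$ for every $\theta$. Also $\E\Xi_s^\lambda\le C2^{-(\lambda-2)s}$, so the numbers $\varepsilon_s=(\E\Xi_{s+1}^2)^{1/2}$ are summable.

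The process $\Delta(Y(l))$ is a martingale, as in \cite{KOR,EK}. Indeed, the coordinates of a step are i.i.d., and averaging turns the powers in the determinant into monic polynomials of the same degrees. We estimate its value at the exit time scale by scale, following an idea of \cite{DW10}.

\begin{lemma}\label{lem:up}
There is a constant $C$ such that, for all $y$ and all $s\ge r\ge0$,
\[
\E\big(\exp(2^{-s}|Y(t_s)|);E_s\big)\le C2^{-\gamma(s-r)}\exp(2^{-r}|y|).
\]
\end{lemma}

\begin{proof}
Put
\[
u_s=2^{\gamma(s-r)}\E\big(\exp(2^{-s}|Y(t_s)|);E_s\big),\qquad w_s=2^{-\gamma r}\E\big(\Delta(Y(t_s));E_s\big).
\]
Given $E_s$ and $Y(t_s)=2^sz$, the conditional expectation of $\exp(2^{-s-1}|Y(t_{s+1})|)1(E_{s+1})$ is at most
\[
e^{|z|/2}\,\E\big(e^{M_{s+1}};\text{ the order is kept in block }s+1\big).
\]
This is at most $2^{-\gamma-1}e^{|z|}$ if $|z|$ is large enough. For large $s$, the same bound holds if some gap of $z$ is small enough, by Donsker's theorem and the Cauchy--Schwarz inequality. In the remaining case $|z|$ is bounded and $\Delta(z)$ is bounded away from zero, so the expression is at most $C\Delta(z)$. Therefore
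\begin{equation}\label{eq:u}
u_{s+1}\le u_s/2+Cw_s
\end{equation}
for all $s$ beyond a fixed constant. For smaller $s$ we have $u_{s+1}\le Cu_s$.

Suppose the order first breaks down at a time $l\in I_{s+1}$. Then one factor of $\Delta(Y(l))$ is at most $2^{s+2}\Xi_{s+1}$ in absolute value, and each other factor is at most $2^{s+1}(|z|+M_{s+1})$. Optional stopping and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:w}
|w_{s+1}-w_s|\le C\varepsilon_su_s.
\end{equation}
Let $v_s=u_r+\sum_{q=r}^{s-1}\varepsilon_qu_q$, which is nondecreasing in $s$. Since $w_r\le Cu_r$, \eqref{eq:w} gives $w_s\le Cv_s$, and then \eqref{eq:u} gives $u_s\le Cv_s$. Thus $v_{s+1}\le(1+C\varepsilon_s)v_s$, and $u_s\le Cu_r$ for all $s\ge r$.
\end{proof}

\begin{lemma}\label{lem:low}
There are constants $A$, $r_0$ and $c$ with the following property. Let $s\ge r\ge r_0$, and let $j$ walkers with the original steps start at time $t_r$ with all gaps equal to $2^r$. With probability at least $c2^{-\gamma(j)(s-r)}$, all of the following hold:
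\begin{itemize}
\item up to time $t_{s+1}$ they make no jump, stay ordered and move by at most $A2^s$;
\item from time $t_s$ to time $t_{s+1}$ all their gaps are at least $2^s/A$.
\end{itemize}
The constant $r_0$ may be chosen so that $2^{r_0}\ge8A$.
\end{lemma}

\begin{proof}
The probability of never making a jump is bounded away from zero, since $\sum_s4^s\PP(|X|>2^s)<\infty$ and $\PP(|X|>2^s)\le1/4$. Given this event, the walkers follow the truncated walk. So it suffices to consider $Y$ with $y=2^r(1,\dots,j)$.

In the notation of the previous proof, $w_r\ge1$ and $u_s\le C$. By \eqref{eq:w}, if $r_0$ is large, then
\begin{equation}\label{eq:half}
2^{\gamma(s-r)}\E\big(\Delta(2^{-s}Y(t_s));E_s\big)=w_s\ge1/2.
\end{equation}
Let $A'\ge k^2$. By Lemma~\ref{lem:up}, paths with a gap below $2^s/A'$ at time $t_s$ contribute at most $C/A'$ to \eqref{eq:half}. Next, let $r<q\le s$. If $|Y(l)|>A'2^s$ for some $l\in I_q$, then
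\[
2^{-q}|Y(t_q)|\le2^{-(q-1)}|Y(t_{q-1})|+2M_q-A'2^{s-q}.
\]
Apply Lemma~\ref{lem:up} before time $t_{q-1}$ and after time $t_q$. It shows that such paths contribute at most $C\exp(-A'2^{s-q})$.

Fix $A'$ so that all these contributions add up to at most $1/4$. On the remaining paths $\Delta(2^{-s}Y(t_s))\le(A')^\gamma$, so they have probability at least $c2^{-\gamma(s-r)}$. Finally, increase $r_0$ if necessary. By Donsker's theorem, with probability bounded below, every walker moves by at most $2^s/(4A')$ during block $s+1$. The claim follows with $A=3A'$.
\end{proof}

\section{Local integrability}
\label{app:reg}

\noindent{\it Integer-valued steps.}
For $x\in\R^k$, define $\hat x\in\Z^k$ by $\hat x_1=\lfloor x_1\rfloor$ and $\hat x_{i+1}-\hat x_i=\lceil x_{i+1}-x_i\rceil$. Then $x\in W$ if and only if $\hat x\in W$, and the map commutes with integer translations. A solution $h$ of $Ph=h$ on $W\cap\Z^k$ thus extends to the locally bounded harmonic function $x\mapsto h(\hat x)$. Every lattice point has a preimage of positive measure, so Theorem~\ref{thr:main} gives $h=0$. Applying this to $h=\lim P^nf$ completes the proof of Corollary~\ref{cor:main}(a).

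\medskip\noindent{\it Steps with an absolutely continuous component.}
The law of $X$ dominates a non-zero bounded density $g$ with compact support. The function $g*g$ is continuous, so some convolution power of $g$ is bounded away from zero on an interval of length $2D$. Let $h$ be a finite solution of $Ph=h$, and take $x$ with sufficiently large gaps. Using only steps drawn from $g$, we get $\infty>h(x)\ge c\bar h(z)$ for some $z\in\Wb$. The proof of \eqref{eq:H1} uses only $Ph\le h$, so $h$ is locally integrable. This proves Corollary~\ref{cor:main}(b).

\medskip\noindent{\it Exceptional null sets.}
For general real steps, ``almost everywhere'' in Theorem~\ref{thr:main} cannot be replaced by ``everywhere''. Up to scaling, take $X=X'+\sqrt2X''$. Here $X''$ is uniform on $\{0,1\}$, and $X'$ is an independent integer-valued variable with mean $-1/\sqrt2$ and power tails of any index above $2$.

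Choose $\eta_1<\dots<\eta_k$ with $\prod_i\E e^{\eta_iX''}=1$. Let $\widetilde\PP$ be the law under which the steps of walker $i$ are tilted by $e^{\eta_iX''}$. For $x\in W$ with $x_i=m_i+\sqrt2n_i$ and $m_i,n_i\in\Z$, put
\[
h(x)=e^{\sum_i\eta_in_i}\,\widetilde\PP(\tau_x=\infty),
\]
and put $h=0$ elsewhere. Then $Ph=h$ at every point of $W$. The drifts under $\widetilde\PP$ increase strictly with $i$, so $h$ is not identically zero, although it vanishes outside a countable set.

\end{document}
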